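\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\ZZ{\mathbb{Z}}
\def\k{\mathbf{k}}
\def\surf{\mathbf{S}}
\def\T{\mathbf{T}}
\def\M{\mathbf{M}}
\def\P{\mathbf{P}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\eps{\varepsilon}
\def\PM{\operatorname{MCG}_{\bullet}}
\def\TM{\operatorname{MCG}_{\times}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
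\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\chr}{char}

\title{Tagged mapping class groups: the Auslander-Reiten translation as a functor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We identify the AR-translation of the cluster category of a marked surface $\surf$ with non-empty boundary, as a dg functor, with the rotation of the boundary twisted by a canonical sign local system. To do so we let an extension of the tagged mapping class group act on the category, for any number of punctures and in any characteristic. The theorems of Br\"ustle-Qiu and Qiu-Zhou give the identification on isomorphism classes of objects. We show that the tagged mapping class group itself is in general too small to give it on functors.

As an application, we prove that the Seidel-Thomas braid group of $\surf$ has trivial center unless $\surf$ is of type A or D, and we determine the shifts that it contains in these two types.

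\vskip .3cm
\noindent{\it Key words:} Mapping class group, Auslander-Reiten translation, cluster category, dg functor, braid group
\end{abstract}
\maketitle

\section{Introduction}

Fomin, Shapiro and Thurston \cite{FST} attached a cluster algebra to an oriented surface $\surf$ with marked points $\M$ on its boundary and punctures $\P$ in its interior. We assume throughout that the boundary is non-empty. The potentials of Labardini-Fragoso \cite{LF} and the construction of Amiot \cite{A} categorify this algebra by a 2-Calabi-Yau category $\C(\surf)$, whose Auslander-Reiten translation is the shift $[1]$.

Let $\PM(\surf)$ be the group of mapping classes that preserve $\M$ and $\P$ as sets, and let $\TM(\surf)=\{\pm1\}^{\P}\rtimes\PM(\surf)$ be the tagged mapping class group. Br\"ustle and Qiu \cite{BQ} constructed a homomorphism
\[\iota\colon\TM(\surf)\to\Aut_0\C(\surf).\]
In the target, two autoequivalences are identified if they agree on the objects given by tagged arcs. Let $\rho\in\PM(\surf)$ move every marked point one step along the boundary. The main theorem of \cite{BQ} says that $\iota$ sends the \emph{tagged rotation} $\varrho$, which is $\rho$ followed by the change of all tags, to the class of $[1]$.

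The group $\Aut_0\C(\surf)$ does not see morphisms, and it does not see autoequivalences that move only non-rigid objects. Our purpose is to realize the functor $[1]$ itself, in the group $\Aut\C(\surf)$ of dg autoequivalences up to isomorphism. One would like to lift $\iota$ to this group so that $\varrho\mapsto[1]$. This turns out to be impossible in general, both for odd polygons and for surfaces of high genus (Corollary~\ref{cor:nolift}).

The remedy is to add local systems. Let $L$ be the bundle of tangent lines of $\surf\setminus\P$. The rank one local systems on $L$ with monodromy $\pm1$ at the punctures form a group $H(\surf)$, and there is an exact sequence
\[1\to(\k^\times)^{1+b_1(\surf)}\to G(\surf)=H(\surf)\rtimes\PM(\surf)\to\TM(\surf)\to1,\]
where $b_1$ is the first Betti number. The double cover of $L$ by oriented lines gives a distinguished element $\omega\in H(\surf)$. We show in Theorem~\ref{thm:action} that $\iota$ lifts to a homomorphism $\tilde\iota\colon G(\surf)\to\Aut\C(\surf)$, which is injective except for the square and the once-punctured digon. Our main result, Theorem~\ref{thm:main}, is the equality
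\[[1]=\tilde\iota(\omega\rho)\qquad\text{in }\Aut\C(\surf).\]
It holds for every $\surf$ and in every characteristic. It also accounts for the change of tags in $\varrho$, which is the monodromy of $\omega$ at the punctures.

On objects, the description of $[1]$ goes back to \cite{Sch} for the punctured disc and to \cite{BZ} for unpunctured surfaces. After \cite{BQ}, Qiu and Zhou \cite{QZ} extended it to all string objects, and Amiot and Plamondon \cite{AP} classified all indecomposables by treating the punctures as orbifold points. For unpunctured surfaces, Buan, Qiu and Zhou \cite{BQZ} identified the 3-Calabi-Yau categories of different triangulations canonically. Also without punctures, Christ \cite{C} obtained an action of the mapping class group on $\C(\surf)$ from a 1-periodic Fukaya category; he too describes the shift on objects. For graded Fukaya categories of surfaces, semidirect products of local systems and mapping classes appear in the work of Opper \cite{O}, and the Serre functor is related to the boundary rotation in \cite{CW}.

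Our proof starts from the theorem of \cite{BQ}. We grade the Ginzburg algebra by the homology of $L$, in the spirit of \cite{AG,LP}, and we recover it from $\C(\surf)$ by truncation, as in \cite{A,KL}. It follows that a graded autoequivalence is determined by its effect on the arcs, on the Calabi-Yau class and on finitely many families of band objects. We then follow these three invariants through the equivalences of Keller and Yang \cite{KY}.

In the last section we turn to the Seidel-Thomas braid group $\Br\surf$. Outside types A and D, it contains no non-trivial shift by \cite[Theorem~4.4]{BQ}. We prove in Theorem~\ref{thm:center} that its whole center is trivial. In types A and D, Theorem~\ref{thm:shift} determines which shifts lie in $\Br\surf$; the answer differs from the one on objects when $\surf$ is an odd polygon and $\chr\k\ne2$. We do not treat closed surfaces, and we do not compute the full group $\Aut\C(\surf)$.

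\section{Preliminaries}

\subsection{Quiver with potential from surface}
Let $\k$ be an algebraically closed field and $\surf$ a marked surface with non-empty boundary. As in \cite{FST}, we exclude the unpunctured polygons with fewer than four vertices and the once-punctured monogon. Put $\surf^\circ=\surf\setminus\P$. The boundary is oriented with the surface on its left, and $\rho$ rotates in this direction.

A \emph{triangulation} $\T$ will be a system of arcs with endpoints in $\M$ that cuts $\surf$ into triangles and once-punctured monogons. These are the admissible triangulations of \cite{QZ} with the folded sides erased. The loops around the monogons are called \emph{pending}, and the other arcs \emph{ordinary}. Every arc can be flipped inside its \emph{flip polygon}, which is a quadrilateral or a once-punctured digon. Any two triangulations are connected by flips \cite[Appendix~A]{QZ}.

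Put $V(\alpha)=\{\alpha\}$ for an ordinary arc and $V(\alpha)=\emptyset$ for a boundary segment. For a pending arc, $V(\alpha)=\{\alpha_+,\alpha_-\}$ consists of the plain and the notched radius of its monogon. The union $\T^\times$ of these sets is a tagged triangulation.

An \emph{angle} $\theta\colon\alpha\to\beta$ is a corner of a face of $\T$, oriented clockwise about its vertex. The angle of the monogon around $P$ is written $\eps_P$, or just $\eps$. A \emph{fan} is a possibly empty sequence of consecutive angles at a marked point. Fans and paths are composed from right to left.

The quiver $Q=Q_\T$ has vertex set $\T^\times$. It has an arrow $\theta_{vu}\colon u\to v$ for each angle $\theta\colon\alpha\to\beta$ of a triangle and all $u\in V(\alpha)$, $v\in V(\beta)$. We regard fans as elements of $\k Q$ by putting
\[\theta=\sum_{u,v}\theta_{vu},\qquad \eps=e_{\alpha_+},\qquad\text{empty fan at }\alpha=\sum_{u\in V(\alpha)}e_u.\]
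In particular, an angle at a boundary segment is $0$. The potential $W=W_\T$ is the sum over all triangles of the product of their three angles, where non-cyclic paths are discarded. Up to rescaling arrows, this is the quiver with potential of \cite{LF}.

The quiver has no loops or 2-cycles, and it is connected unless $\surf$ is the once-punctured digon. The Jacobian algebra $J$ is finite-dimensional. Its relations say that the product of two consecutive angles of a triangle is zero.

\subsection{Ginzburg algebra and cluster category}
The Ginzburg dg algebra $\Gamma=\Gamma_\T$ is the path algebra on the following \emph{generators}: the arrows $a$ in degree $0$, opposite arrows $a^*$ in degree $-1$, and loops $t_u$ in degree $-2$. The differential is given by $da^*=\partial_aW$ and $dt_u=e_u\sum_a[a,a^*]e_u$. It is homogeneous if $a,a^*,t_u$ are given the \emph{lengths} $1,2,3$. Since each $H^i(\Gamma)$ is finite-dimensional \cite[\S2]{A}, it follows that $\Gamma$ is quasi-isomorphic to its completion.

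Let $P_u=e_u\Gamma$, with simple top $S_u$. The cluster category $\C_\T$ is the dg quotient $\per\Gamma/\D_{fd}(\Gamma)$. Write $X_u$ for the image of $P_u$, and put $X_\alpha=\bigoplus_{u\in V(\alpha)}X_u$ and $X=\bigoplus_uX_u$. A fan from $\alpha$ to $\beta$ gives a morphism $X_\alpha\to X_\beta$.

Equivalences are dg quasi-functors, and $\Aut$ denotes the group of their isomorphism classes. An isomorphism between them induces an isomorphism of triangle functors. We use three standard facts.
\begin{itemize}
\item[(C1)] The map $\Gamma\to\tau_{\le0}\RHom_{\C_\T}(X,X)$ is a quasi-isomorphism \cite[\S2]{A}.
\item[(C2)] Two quasi-functors on $\C_\T$ are isomorphic if their restrictions to $\Gamma$ are isomorphic. This is the universal property of the dg quotient \cite[1.6.2]{Dr}.
\item[(C3)] The functor $\Hom(X,-)$ induces an equivalence $\C_\T/\add X[1]\simeq\operatorname{mod}J$. For an indecomposable $B\notin\add(X\oplus X[1])$ we have $\Hom(X,B[1])\cong\tau\Hom(X,B)$ \cite{A,KR}.
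\end{itemize}

\subsection{Mutation and the canonical bijection}
Consider a quiver with potential without loops, and a vertex $i$ that lies on no 2-cycle. Let $a\colon i\to j_a$ and $b\colon j_b\to i$ run through the arrows at $i$. The premutation replaces them by opposite arrows $a^\star,b^\star$ and adds arrows $[ab]$. Its potential is $\widetilde W=[W]+\sum[ab]b^\star a^\star$, and we write $\widetilde\Gamma$ for its Ginzburg algebra.

Put $Y_j=P_j$ for $j\ne i$ and $Y_i=\Cone\big((a)\colon P_i\to\bigoplus_aP_{j_a}\big)$. Let $\kappa\colon P_i\to Y_i$ be the inclusion of the summand $P_i[1]$, and let $\eta=(t_i,(a^*)_a)\colon Y_i\to P_i$. Both have degree $-1$.

\begin{theorem}[{\cite[Theorem~3.2 and its proof]{KY}}]\label{thm:KY}
The module $Y=\bigoplus_jY_j$ generates $\per\Gamma$. For the completed algebras there is a quasi-isomorphism $\Phi\colon\widetilde\Gamma\to\End_\Gamma(Y)$ given by
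\begin{gather*}
\Phi(a^\star)=\text{the inclusion of }P_{j_a},\qquad \Phi(b^\star)=-(b^*,(\partial_{ab}W)_a),\qquad \Phi([ab])=ab,\\
\Phi(a^{\star*})=-a\eta,\qquad\Phi(b^{\star*})=\kappa b,\qquad\Phi([ab]^*)=0,\qquad\Phi(t_i)=-\kappa\eta,
\end{gather*}
and by $\Phi(x)=x$ for the remaining generators.
\end{theorem}

Let $X_i'$ be the image of $Y_i$ in the cluster category. Omitting $\Phi$, we have the exchange triangles
\begin{equation}\label{eq:exch}
X_i\xrightarrow{(a)}\bigoplus_aX_{j_a}\xrightarrow{(a^\star)}X_i'\to X_i[1],\qquad
X_i'\xrightarrow{(b^\star)}\bigoplus_bX_{j_b}\xrightarrow{(b)}X_i\to X_i'[1].
\end{equation}
The first holds by definition. The second holds because $d\eta=-\sum_bb\,\Phi(b^\star)$ and the resulting total complex is the standard resolution of $S_i$.

The assignment $u\mapsto X_u$ extends to a bijection $\gamma\mapsto X_\gamma$ from the tagged arcs to the reachable indecomposable objects, which turns tagged flips into mutations (\cite[Lemma~2.2]{BQ}, \cite{QZ}). Tagged triangulations are connected by flips. So if an equivalence acts on the objects of one tagged triangulation as some element of $\TM(\surf)$ does, then it does so on all $X_\gamma$.

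\begin{theorem}[{\cite[Theorem~3.8]{BQ}, \cite[Theorem~5.2]{QZ}}]\label{thm:BQ}
For every tagged arc $\gamma$ we have $X_{\varrho(\gamma)}\cong X_\gamma[1]$.
\end{theorem}

\section{The tagged rotation}

\subsection{An extension of the tagged mapping class group}
Let $L\to\surf^\circ$ be the circle bundle of tangent lines, and let $f\in H_1(L)$ be the class of a fibre, oriented clockwise. The interior of an arc or of a boundary segment lifts to $L$. We join each such lift to a base point by a path, chosen once and for all.

An angle $\theta\colon\alpha\to\beta$ then defines a class $[\theta]\in H_1(L)$: follow $\alpha$ to the vertex, turn the line through $\theta$, and follow $\beta$. These classes have the following properties.
\begin{itemize}
\item The three angles of a triangle add up to $f$.
\item The class $[\eps_P]$ is that of a loop which runs once anticlockwise round $P$ while the line turns anticlockwise by $\pi$. So it does not depend on $\T$.
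\item Suppose that an oriented closed curve $\xi$ successively cuts off the angles $\theta_1,\dots,\theta_r$. Then its tangent lift has the class $\tilde\xi=\sum\pm[\theta_i]$, with sign $+$ where $\xi$ runs in the direction of $\theta_i$. Indeed, the sum is the lift of $\xi$ by normal lines.
\end{itemize}
Put $\Lambda=H_1(L)/\langle[\eps_P]:P\in\P\rangle$. Since $\partial\surf\neq\emptyset$, the $[\eps_P]$ are part of a basis of $H_1(L)$, and $\Lambda$ is an extension of $H_1(\surf)$ by $\ZZ f$. In particular $\Lambda$ is free.

\begin{definition}
Let $H(\surf)$ be the group of pairs $(\chi,\delta)\in\Hom(H_1(L),\k^\times)\times\{\pm1\}^{\P}$ such that $\chi([\eps_P])=\delta(P)$ in $\k$ for all $P$. Put $G(\surf)=H(\surf)\rtimes\PM(\surf)$. Let $\omega=(\chi_0,-1)$, where $\chi_0$ is the monodromy of the double cover of $L$ by oriented lines. Thus
\[\chi_0(f)=\chi_0([\eps_P])=-1,\qquad\chi_0(\tilde\xi)=1\ \text{ for all closed curves }\xi.\]
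We call $\omega\rho$ the \emph{twisted rotation}.
\end{definition}

Forgetting $\chi$ gives a surjection $G(\surf)\to\TM(\surf)$ with kernel $\Hom(\Lambda,\k^\times)$, and it sends $\omega\rho$ to $\varrho$. An element $h=(\chi,\delta)$ acts on $\Gamma_\T$ by
\begin{equation}\label{eq:h}
\theta_{vu}\mapsto\chi([\theta])\,\theta_{\delta v,\delta u},\qquad
\theta_{vu}^*\mapsto\chi(f-[\theta])\,\theta^*_{\delta v,\delta u},\qquad
t_u\mapsto\chi(f)\,t_{\delta u},
\end{equation}
where $\delta$ changes the tag at $P$ when $\delta(P)=-1$. Other base paths would alter this map by an inner automorphism. We write $h_\T$ for the induced autoequivalence of $\C_\T$.

\subsection{Homogeneous equivalences}
Give $\theta_{vu}$, $\theta^*_{vu}$ and $t_u$ the \emph{weights} $[\theta]$, $f-[\theta]$ and $f$ in $\Lambda$. The differential preserves weights.

\begin{lemma}\label{lem:weight}
A path in $\Gamma$ with the same source, target, degree and weight as a generator is equal to that generator. No cycle has degree $-3$ and weight $f$.
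\end{lemma}
\begin{proof}
Let $K$ be the graph whose vertices are the arcs and boundary segments and whose edges are the angles. Each triangle $\Delta$ is a 3-cycle of $K$, and filling in these cycles gives a space homotopy equivalent to $\surf^\circ$. So the kernel of $H_1(K)\to\Lambda$ is spanned by the loops $\eps_P$ and the differences $\Delta-\Delta'$.

For a path $q$, let $x(q)$ and $y(q)$ be the formal sums of the angles of its unstarred and starred arrows. Let $N(q)$ be the number of its letters of negative degree. If $q$ and $q'$ are parallel and have the same weight, then
\[x(q)+y(q')=y(q)+x(q')+\sum_\Delta n_\Delta\Delta,\qquad\sum_\Delta n_\Delta=N(q')-N(q).\]
The left side of the first equation has non-negative coefficients. So if $n_\Delta<0$, then $y(q)+x(q')$ contains each of the three angles of $\Delta$ at least $|n_\Delta|$ times.

Let $q'$ be a generator of the same degree as $q$. Then $y(q)+x(q')$ has at most two terms and $N(q')\le N(q)$. Hence all $n_\Delta$ vanish and $N(q)=N(q')$, and the equation forces $q=q'$.

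Now let $q'=t_u$ and let $q$ have degree $-3$. Either $y(q)$ has one term and $\sum n_\Delta=-1$, or it has three terms and $\sum n_\Delta=-2$. Both are impossible.
\end{proof}

Let $\mathcal P_\T$ be the dg category of finitely generated semi-free $\Lambda$-graded dg $\Gamma_\T$-modules, with morphisms of all weights. It contains resolutions of the simples. So its Drinfeld quotient by the modules with finite-dimensional cohomology is a $\Lambda$-graded model for $\C_\T$, up to Morita equivalence.

An equivalence $\C_{\T'}\to\C_\T$ is \emph{homogeneous} if it is induced by a weight-preserving quasi-isomorphism $\Gamma_{\T'}\to\End(Y)$, where $Y=\bigoplus_uY_u$ generates $\per\Gamma_\T$, each $Y_u$ lies in $\mathcal P_\T$, and $e_u$ acts as the projection to $Y_u$. Such an equivalence is given by a weight-preserving dg functor between the graded models. Composites of homogeneous equivalences are homogeneous, and so are $[1]$ and $h_\T$.

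\begin{lemma}\label{lem:diag}
Let $F$ be a homogeneous autoequivalence of $\C_\T$ with $FX_u\cong X_u$ for all $u\in\T^\times$. Then $F$ is induced by a dg endomorphism $\psi$ of $\Gamma$ that multiplies each generator by a scalar.
\end{lemma}
\begin{proof}
Since $\End(X_u)$ is local, some homogeneous component $g_u$ of an isomorphism $X_u\to FX_u$ is itself an isomorphism. Let $w_u$ be its weight, and represent $g=\sum g_u$ by a cocycle. By (C1), the map $y\mapsto gy$ is a quasi-isomorphism $\Gamma\to\tau_{\le0}\RHom(X,FX)$.

As $\Gamma$ is semi-free, we can lift along this map, treating the generators $x$ of degrees $0,-1,-2$ in turn. We obtain a dg algebra map $\psi\colon\Gamma\to\Gamma$ fixing the $e_u$, and an $(F,\psi)$-derivation $n\colon\Gamma\to\RHom(X,FX)$ of degree $-1$, with
\[F(x)g-g\psi(x)=dn(x)+n(dx).\]
The pair $(g,n)$ is an isomorphism between the restrictions to $\Gamma$ of $F$ and of the functor induced by $\psi$. So $\psi$ is a quasi-isomorphism, and it induces $F$ by (C2).

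The lifts can be chosen homogeneous, so that $\psi$ shifts the weights on $e_v\Gamma e_u$ by $w_u-w_v$. Since $H^0(\psi)$ is an automorphism of $J$, the finite set of weights of the arrows $u\to v$ is stable under this shift. As $\Lambda$ is torsion-free, $w_u=w_v$ whenever there is such an arrow. So $\psi$ preserves the weight of every generator, and Lemma~\ref{lem:weight} applies.
\end{proof}

Let $\pi_u\colon\Gamma\to\k[t_u]$ be the quotient by all $e_v$ with $v\ne u$. The Hochschild homology $\HH_3(\k[t_u])$ is spanned by the class $1\otimes t_u$.

\begin{lemma}\label{lem:sigma}
There is a class $\sigma_\T\in\HH_3(\Gamma)$ of weight $f$ with $\pi_u(\sigma_\T)=1\otimes t_u$ for all $u$. A class of weight $f$ is determined by its images under $\pi_u$ for one vertex $u$ in each component of $Q$. The map $\HH_3(\Gamma)\to\HH_3(\C_\T)$ is bijective.
\end{lemma}
\begin{proof}
Let $R=\bigoplus\k e_u$ and let $U$ be the span of the generators. The Hochschild homology of $\Gamma$ is computed by the cone of the commutator map $\Gamma\otimes_{R^e}U\to\Gamma\otimes_{R^e}R$. By Lemma~\ref{lem:weight}, its part of weight $f$ and homological degree $3$ has the basis $1\otimes t_u$ and contains no non-zero boundary. The differential of $\sum c_u\otimes t_u$ is
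\[\sum_{a\colon u\to v}(c_v-c_u)(\pm a^*\otimes a\pm a\otimes a^*).\]
It vanishes exactly when $c$ is constant on components. This gives the first two claims.

The category $\D_{fd}(\Gamma)$ is generated by $\bigoplus S_u$. The Ext-algebra of this object lies in degrees $\ge0$ and equals $R$ in degree $0$. So the normalized Hochschild complex over $R$ of its minimal model lies in cohomological degrees $\geq0$, and $\HH_i(\D_{fd}(\Gamma))=0$ for $i>0$. The localization sequence \cite{K} gives the last claim.
\end{proof}

We call $\sigma_\T$ the \emph{Calabi-Yau class}. By additivity, the shift acts on Hochschild homology as $-1$. Together with \eqref{eq:h} this gives
\begin{equation}\label{eq:sign}
[1]\,\sigma_\T=-\sigma_\T,\qquad h_\T\,\sigma_\T=\chi(f)\,\sigma_\T.
\end{equation}

\subsection{Flips and closed curves}
Let $\T'$ arise from $\T$ by flipping $\alpha$ to $\alpha'$.

If $\alpha$ is ordinary, label the flip polygon $ABCD$ anticlockwise, with $\alpha=AC$, $\alpha'=BD$ and sides $s_1=AB$, $s_2=BC$, $s_3=CD$, $s_4=DA$. The angles inside it are
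\begin{align*}
\T:&\quad \alpha\xrightarrow{a_1}s_1\xrightarrow{c_1}s_2\xrightarrow{b_1}\alpha,&&\alpha\xrightarrow{a_2}s_3\xrightarrow{c_2}s_4\xrightarrow{b_2}\alpha,\\
\T':&\quad s_1\xrightarrow{a_1'}\alpha'\xrightarrow{b_2'}s_4\xrightarrow{c_1'}s_1,&&s_3\xrightarrow{a_2'}\alpha'\xrightarrow{b_1'}s_2\xrightarrow{c_2'}s_3.
\end{align*}
If $\alpha$ is pending, the flip polygon has two sides $s_1=s_3$ and $s_2=s_4$. Besides $\eps$ and $\eps'$, the angles inside it are
\[\T:\quad\alpha\xrightarrow{a}s_1\xrightarrow{c}s_2\xrightarrow{b}\alpha,\qquad\qquad\T':\quad s_1\xrightarrow{a'}\alpha'\xrightarrow{b'}s_2\xrightarrow{c'}s_1,\]
and we put
\[(a_1,a_2)=(a\eps,a),\quad(a_1',a_2')=(a',\eps'a'),\quad(b_1,b_2)=(b,\eps b),\quad(b_1',b_2')=(b'\eps',b').\]
In both cases $a_1,a_2$ are the fans from the two ends of $\alpha$ to the boundary of the polygon, and $b_1,b_2$ are the fans from the boundary to these ends. The edge path $s_1\alpha's_3$, which turns through $a_1',a_2'$, is homotopic to $\alpha$ in $\surf^\circ$. So is the edge path $s_2\alpha's_4$, which turns through $b_1',b_2'$.

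\begin{lemma}\label{lem:flip}
There is a homogeneous equivalence $E\colon\C_{\T'}\to\C_\T$ with the following properties.
\begin{itemize}
\item[(a)] $EX_\gamma\cong X_\gamma$ for all tagged arcs $\gamma$, and $E\sigma_{\T'}=\sigma_\T$.
\item[(b)] $E$ fixes $X_\beta$ for $\beta\in\T'\setminus\{\alpha'\}$. It sends each fan between two such arcs to the fan of $\T$ that sweeps out the same sector.
\item[(c)] Omitting $E$ from the notation, there are triangles
\begin{gather*}
X_\alpha\xrightarrow{\binom{a_1}{a_2}}X_{s_1}\oplus X_{s_3}\xrightarrow{(a_1',\,-a_2')}X_{\alpha'}\to X_\alpha[1],\\
X_{\alpha'}\xrightarrow{\binom{b_1'}{b_2'}}X_{s_2}\oplus X_{s_4}\xrightarrow{(b_1,\,-b_2)}X_\alpha\to X_{\alpha'}[1].
\end{gather*}
\end{itemize}
\end{lemma}
\begin{proof}
We premutate at the vertices in $V(\alpha)$. Let $W_0$ be the contribution of the triangles outside the flip polygon.

\smallskip
\textbf{I.} Let $\alpha$ be ordinary. Then
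\[\widetilde W=W_0+\sum_{i=1,2}[a_ib_i](c_i+b_i^\star a_i^\star)+[a_1b_2]b_2^\star a_1^\star+[a_2b_1]b_1^\star a_2^\star.\]
Taking $c_i+b_i^\star a_i^\star$ as a new variable in place of $c_i$ splits off a trivial part. What remains is $W_{\T'}$, if we put
\[a_1'=a_1^\star,\quad a_2'=-a_2^\star,\quad b_1'=-b_1^\star,\quad b_2'=b_2^\star,\quad c_1'=[a_1b_2],\quad c_2'=[a_2b_1].\]
In cohomology we have $b_i'a_i'=c_i$, and $\Phi$ sends $c_1',c_2'$ to $a_1b_2,a_2b_1$. This gives (b), and \eqref{eq:exch} gives (c).

\smallskip
\textbf{II.} Let $\alpha$ be pending, and write $a_\pm=ae_{\alpha_\pm}$ and $b_\pm=e_{\alpha_\pm}b$. The tagged flip replaces $\alpha_\pm$ by $\alpha'_\mp$. After both premutations,
\[\widetilde W=W_0+([a_+b_+]+[a_-b_-])(c+b_-^\star a_-^\star)+[a_+b_+](b_+^\star a_+^\star-b_-^\star a_-^\star).\]
The middle term splits off as a trivial part. What remains is $W_{\T'}$, if we put
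\[a'_-=a_+^\star,\quad a'_+=-a_-^\star,\quad b'_\mp=b_\pm^\star,\quad c'=[a_+b_+].\]
In cohomology we have $b'\eps'a'=-b_-^\star a_-^\star=c$, and $\Phi(c')=a\eps b$. This gives (b).

For (c), add the first triangles of \eqref{eq:exch} for $\alpha_+$ and $\alpha_-$, and apply the automorphism $(x,y)\mapsto(x,x+y)$ to the middle term. The maps become $\binom{a\eps}{a}$ and $(a',-\eps'a')$. Do the same with the second triangles, taking $\alpha_-$ first, and multiply $X_{\alpha_+}$ by $-1$. The maps become $\binom{b'\eps'}{b'}$ and $(b,-\eps b)$.

\smallskip
In both cases \cite[Lemmas~2.9 and 2.10]{KY} give a surjective quasi-isomorphism $\widetilde\Gamma\to\Gamma_{\T'}$ that fixes the loops $t_u$. All maps so far preserve length if the arrows marked by $\star$ have length $\frac12$, so completions play no role.

The angles of each triangle add up to $f$, and the class of a fan depends only on its sector. Hence there is $w\in\Lambda$ with $[a_i]+[a_i']=w$ and $[b_i]+[b_i']=f-w$ for $i=1,2$. So after a shift of the weights of the cones, all maps also preserve weights. As $\Gamma_{\T'}$ is semi-free, the surjection has a weight-preserving section that extends the above formulas for the arrows. Its composite with $\Phi$ defines $E$. The first part of (a) holds because flips correspond to mutations.

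Finally let $u\in V(\alpha)$ be replaced by $u'$. Tensoring with $\k[t_u]$ kills every summand of $Y$ except $P_u[1]$, and $t_{u'}$ acts on that summand as $-t_u$. So $\pi_uE$ is the composite of $\pi_{u'}$, the map $t_{u'}\mapsto-t_u$, and the shift. Each of the last two contributes a sign $-1$ on $\HH_3$, whence $\pi_u(E\sigma_{\T'})=1\otimes t_u$. Every component of $Q_\T$ meets $V(\alpha)$, so $E\sigma_{\T'}=\sigma_\T$ by Lemma~\ref{lem:sigma}.
\end{proof}

A \emph{zigzag} in $\T$ is a closed path of arcs $\alpha_1,\dots,\alpha_{2r}$, together with a fan $p_i$ at the vertex between $\alpha_i$ and $\alpha_{i+1}$ for each $i$ modulo $2r$. The fan leads from $\alpha_i$ to $\alpha_{i+1}$ if $i$ is odd, and the other way if $i$ is even. For scalars $x_i\in\k^\times$ put
\[\partial=\sum_{i\text{ odd}}x_ip_i-\sum_{i\text{ even}}x_ip_i\colon\ \bigoplus_{i\text{ odd}}X_{\alpha_i}\to\bigoplus_{i\text{ even}}X_{\alpha_i}.\]
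Up to rescaling the summands, $\partial$ depends only on the \emph{parameter} $\lambda=\prod_{i\text{ odd}}x_i/\prod_{i\text{ even}}x_i$.

A zigzag is \emph{reduced} if none of its fans is empty. Its angles then trace a cyclically reduced walk in the dual graph of $\T$, where a loop is attached at each monogon. This walk determines the zigzag, and the graph is a deformation retract of $\surf^\circ$. So a free homotopy class contains at most one reduced zigzag.

Let $\xi$ be an oriented simple closed curve in $\surf^\circ$ that does not bound a disc with at most one puncture. In minimal position, $\xi$ cuts off a cyclic sequence of angles. The maximal runs in which it goes with, or against, their direction are the fans of a reduced zigzag homotopic to $\xi$. We define
\[B_\T(\xi,\lambda)=\Cone(\partial).\]
No arc is both an odd and an even edge of this zigzag. Indeed, at an odd edge $\xi$ passes from a corner at one end of the arc to a corner at the other end. At an even edge the two ends are interchanged, so the two strands would cross.

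\begin{lemma}\label{lem:band}
For every flip we have $EB_{\T'}(\xi,\lambda)\cong B_\T(\xi,\lambda)$.
\end{lemma}
\begin{proof}
Start with the reduced zigzag of $\xi$ in $\T$, and suppose that $\alpha$ occurs as an odd edge. The two adjacent fans are non-empty and do not end at $\alpha$, so they factor as $q_1a_1$ and $q_2a_2$. Replace $\alpha$ by the three edges $s_1,\alpha',s_3$, with the fans $q_1,a_1',a_2',q_2$. In $\partial$, let $q_i$ inherit the coefficient of $q_ia_i$, and give $a_1',a_2'$ the coefficients $1,-1$.

This changes neither the homotopy class nor the parameter. By the first triangle in Lemma~\ref{lem:flip}(c) and the octahedral axiom, it does not change the cone either. If $\alpha$ occurs as an even edge, we argue dually with $s_2,\alpha',s_4$ and the second triangle. Once all occurrences of $\alpha$ are removed, Lemma~\ref{lem:flip}(b) shows that $\partial$ is the image under $E$ of the map of a zigzag in $\T'$.

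Suppose that some fan $p_i$ of this zigzag is empty. Then $\alpha_{i+1}$ is the reverse of $\alpha_i$, and $r\ge2$ since $\xi$ is not null-homotopic. The corresponding entry of $\partial$ is invertible. Gaussian elimination deletes both edges and merges $p_{i-1}$ and $p_{i+1}$ into one fan, with scalar $x_{i-1}x_i^{-1}x_{i+1}$. Again the homotopy class, the parameter and the cone are unchanged. Repeating this, we reach the reduced zigzag of $\xi$ in $\T'$.
\end{proof}

Consider the graph whose vertices are the triangles of $\T$ and whose edges are the ordinary arcs. It is homotopy equivalent to $\surf$. The simple closed curves that follow its embedded cycles will be called the \emph{test curves} of $\T$. Their lifts generate $\Lambda$ together with $f$.

One surface needs a separate convention. If $\surf$ is the twice-punctured monogon, then $Q$ consists of the four arrows $\theta_{\pm\pm}$ of a single angle. In this case the test curve is the curve parallel to the boundary, and we only allow $\lambda\ne1$. For one orientation, its map is $\partial=x_1\eps\theta\eps-x_2\theta$. Writing $\partial=\sum y_{vu}\theta_{vu}$, we find
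\begin{equation}\label{eq:cross}
\frac{y_{++}\,y_{--}}{y_{+-}\,y_{-+}}=1-\lambda.
\end{equation}

\begin{lemma}\label{lem:test}
For a test curve $\xi$, the objects $B_\T(\xi,\lambda)$ are pairwise non-isomorphic, and $B_\T(\xi,\lambda)[1]\cong B_\T(\xi,\lambda)$.
\end{lemma}
\begin{proof}
The module $N=\Hom(X,B_\T(\xi,\lambda))$ is the cokernel of $\partial$, viewed as a map of projective $J$-modules. We first exclude the twice-punctured monogon.

The projective module of an even edge is spanned by the fans that end at it, multiplied by idempotents. Such a fan is either a final part of an adjacent fan $p_j$, or has the form $p_jq$ with $q$ non-empty. In $N$ the element $p_jq$ is proportional to $p_{j'}q$, where $p_{j'}$ is the other fan leaving the same odd edge. But $p_{j'}q=0$, because it contains two consecutive angles of a triangle.

It follows that $N$ is the representation with $\k$ at each arc crossed by $\xi$, in which the angles cut off by $\xi$ act by non-zero scalars and the other arrows act by zero. Let $m_i$ be the scalar by which $p_i$ acts. The relations read $x_im_i=x_{i-1}m_{i-1}$ for odd $i$. So the holonomy $\prod_{i\text{ odd}}m_i/\prod_{i\text{ even}}m_i$ equals $\lambda^{-1}$. Thus $N$ is indecomposable and determines $\lambda$.

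The same computation applies to the transpose of $\partial$. The relations now read $x_im_i=x_{i+1}m_{i+1}$ for odd $i$, and give the same holonomy. The cokernel of the transpose is therefore indecomposable, and $N$ is not projective since $\partial$ is a non-zero radical map. Hence $\partial$ is a minimal presentation and $\tau N\cong N$. Now (C3) gives the claim.

For the twice-punctured monogon, the cokernels of $\partial$ and of its transpose have $\k$ at all four vertices and non-zero maps. Both are determined by the ratio \eqref{eq:cross} in the same way, and we conclude as before.
\end{proof}

\subsection{AR-translation on marked surfaces}
The following criterion gives both the group action and the formula for the shift.

\begin{proposition}\label{prop:crit}
Let $F$ be a homogeneous autoequivalence of $\C_\T$. Suppose that $F$ fixes $\sigma_\T$, and that up to isomorphism it fixes all $X_u$ and all $B_\T(\xi,\lambda)$ with $\xi$ a test curve. Then $F\cong\id$.
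\end{proposition}
\begin{proof}
Let $\psi$ be as in Lemma~\ref{lem:diag}, and write $\psi(a)=\mu_aa$ for the arrows. Since $F$ fixes $\sigma_\T$, Lemma~\ref{lem:sigma} gives $\psi(t_u)=t_u$. Compatibility with $dt_u$ gives $\psi(a^*)=\mu_a^{-1}a^*$. Compatibility with $da^*$ then shows that the product of the $\mu_a$ along each cycle of $W$ is $1$. So $\mu$ is a $\k^\times$-valued 1-cocycle on the complex $Z$ obtained from $Q$ by filling in the cycles of $W$. It suffices to show that $\mu$ is a coboundary, for then $\psi$ is inner.

The part of $Z$ that belongs to a triangle with sides $\alpha,\beta,\gamma$ is the join of $V(\alpha)$, $V(\beta)$ and $V(\gamma)$. It is a cone if one of the sides is ordinary. Suppose that every triangle has an ordinary side. Then $Z$ is homotopy equivalent to the graph of triangles and ordinary arcs, so $H_1(Z)$ is generated by the test curves. The functor $F$ sends $B_\T(\xi,\lambda)$ to $B_\T(\xi,\mu(\xi)\lambda)$. Lemma~\ref{lem:test} gives $\mu(\xi)=1$, as required.

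Otherwise $\surf$ is the once-punctured digon or the twice-punctured monogon. In the first case there are no arrows. In the second case $Z$ is a circle, and $F$ multiplies the ratio \eqref{eq:cross} by the holonomy of $\mu$. This holonomy is therefore $1$.
\end{proof}

\begin{lemma}\label{lem:coherent}
The equivalence $E_{\T,\T'}\colon\C_{\T'}\to\C_\T$ obtained from a sequence of flips does not depend, up to isomorphism, on the sequence or on the choices made in Lemma~\ref{lem:flip}. Moreover $h_\T E_{\T,\T'}\cong E_{\T,\T'}h_{\T'}$ for all $h\in H(\surf)$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:flip} and \ref{lem:band}, the functor of a closed sequence of flips satisfies the hypotheses of Proposition~\ref{prop:crit}. Composing two sequences from $\T$ to $\T'$ with one fixed return sequence proves the first claim.

For the second claim we may assume that $\T$ and $\T'$ differ by one flip. Put
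\[F=h_\T^{-1}E_{\T,\T'}h_{\T'}E_{\T',\T},\qquad h=(\chi,\delta).\]
Both $h_\T$ and $h_{\T'}$ act on tagged arcs as $\delta$, and on the Calabi-Yau class as $\chi(f)$. So $F$ fixes the $X_u$ and $\sigma_\T$. It remains to consider the test curves.

We claim that $h$ multiplies a fan $p$ between ordinary arcs by $\chi([p])$. The only point to check is a passage $a\eps b$ through a monogon with $\delta(P)=-1$. There $\eps$ is sent to $1-\eps$, and $a(1-\eps)b=-a\eps b$ since $ab=0$. This agrees with $\chi([\eps_P])=-1$. Consequently
\begin{equation}\label{eq:hB}
h_\T B_\T(\xi,\lambda)\cong B_\T(\xi,\chi(\tilde\xi)\lambda)
\end{equation}
whenever all edges of the zigzag of $\xi$ are ordinary.

Suppose that $\surf$ is not the twice-punctured monogon, and let $\xi$ be a test curve of $\T$. It crosses only ordinary arcs of $\T$. By the proof of Lemma~\ref{lem:band}, an edge of its zigzag in $\T'$ is one of these arcs or the flip of one of them, and so is ordinary. Thus \eqref{eq:hB} holds for both $\T$ and $\T'$, and $F$ fixes $B_\T(\xi,\lambda)$. For the twice-punctured monogon, $h$ raises the ratio \eqref{eq:cross} to the power $\prod_P\delta(P)$ in every triangulation, with the same conclusion. Proposition~\ref{prop:crit} gives $F\cong\id$.
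\end{proof}

We use the $E_{\T,\T'}$ to identify all the categories $\C_\T$ with one category $\C(\surf)$. It carries a class $\sigma$ and objects $X_\gamma$ and $B(\xi,\lambda)$. A mapping class $\varphi$ relabels arcs and angles, and so gives an isomorphism $\varphi_*\colon\C_\T\to\C_{\varphi\T}$.

\begin{theorem}\label{thm:action}
The formulas $\tilde\iota(h)=h_\T$ and $\tilde\iota(\varphi)=E_{\T,\varphi\T}\,\varphi_*$ define a homomorphism
\[\tilde\iota\colon G(\surf)\to\Aut\C(\surf)\]
which lifts $\iota$ and does not depend on $\T$. For $\varphi\in\PM(\surf)$, the functor $\tilde\iota(\varphi)$ fixes $\sigma$ and sends $B(\xi,\lambda)$ to $B(\varphi\xi,\lambda)$. The homomorphism is injective unless $\surf$ is the square or the once-punctured digon.
\end{theorem}
\begin{proof}
Relabelling carries flip functors to flip functors, so $\varphi_*E_{\T,\T'}\cong E_{\varphi\T,\varphi\T'}\varphi_*$. It also carries $h_\T$ to $(\varphi h\varphi^{-1})_{\varphi\T}$. With Lemma~\ref{lem:coherent}, this shows that $\tilde\iota$ is a homomorphism and is independent of $\T$. Its effect on arcs, on $\sigma$ and on closed curves is given by Lemmas~\ref{lem:flip} and \ref{lem:band}.

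Suppose that $\tilde\iota(h\varphi)=\id$ with $h=(\chi,\delta)$, and that $\surf$ is not one of the two exceptions. Then $Q$ has an arrow. The element $h\varphi$ fixes all tagged arcs of $\T^\times$ and $\varphi$ preserves tags, so $\delta=1$ and $\varphi\T=\T$. Thus $h\varphi$ acts by an automorphism of $\Gamma$ that permutes the arrows according to $\varphi$ and rescales them by $\chi$.

This automorphism is inner on $J$, so it rescales the arrows by a coboundary and does not permute them. Hence $\varphi$ preserves $\T$ and fixes an angle, which forces $\varphi=1$. Moreover $\chi$ is trivial on the lifts of the embedded cycles of ordinary arcs, and $\chi(f)=1$ by \eqref{eq:sign}. These classes generate $\Lambda$, so $\chi=1$.
\end{proof}

\begin{theorem}\label{thm:main}
The AR-translation of $\C(\surf)$ is isomorphic, as a dg functor and hence as a triangle functor, to the twisted rotation:
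\[[1]=\tilde\iota(\omega\rho)\qquad\text{in }\Aut\C(\surf).\]
\end{theorem}
\begin{proof}
Put $F=\tilde\iota(\rho^{-1})\circ\omega_\T\circ[1]$. The rotation $\rho$ is supported in a collar of the boundary, and it is isotopic to the identity if $\M$ is ignored. So it acts trivially on $\Lambda$ and on closed curves. In particular, relabelling by $\rho^{-1}$ preserves weights after a shift of the weight of each $P_u$. Hence $F$ is homogeneous. We check the three conditions of Proposition~\ref{prop:crit}.
\begin{itemize}
\item $F$ fixes each $X_u$ by Theorem~\ref{thm:BQ}.
\item By \eqref{eq:sign}, both $[1]$ and $\omega_\T$ send $\sigma$ to $-\sigma$, while $\tilde\iota(\rho^{-1})$ fixes it. So $F\sigma=\sigma$.
\item Let $\xi$ be a test curve. The shift fixes $B(\xi,\lambda)$ by Lemma~\ref{lem:test}, and $\tilde\iota(\rho^{-1})$ fixes it by Theorem~\ref{thm:action}. So does $\omega_\T$, by \eqref{eq:hB} and $\chi_0(\tilde\xi)=1$. For the twice-punctured monogon we use instead that changing both tags preserves \eqref{eq:cross}.
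\end{itemize}
Hence $F\cong\id$. Since $\omega^2=1$, the theorem follows.
\end{proof}

\begin{remark}
To make $\omega$ explicit, orient the arcs of $\T$. Up to an inner automorphism, $\omega$ changes all tags and multiplies an angle $\alpha\to\beta$ by $-1$ exactly when one of $\alpha,\beta$ enters its vertex and the other leaves it. These are the signs by which the shift of an arrow differs from the rotated arrow.
\end{remark}

\section{Applications}

\subsection{The order of the AR-translation}
The elements $\omega$ and $\rho$ commute. The order of $\omega$ is $2$, except that $\omega=1$ if $\chr\k=2$ and $\P=\emptyset$. Theorems~\ref{thm:action} and \ref{thm:main} therefore give the following.

\begin{corollary}\label{cor:order}
Suppose that $\surf$ is neither the square nor the once-punctured digon. The order of $[1]$ in $\Aut\C(\surf)$ is
\begin{itemize}
\item $\lcm(2,m)$ for the $m$-gon if $\chr\k\ne2$, and $m$ if $\chr\k=2$;
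\item $\lcm(2,m)$ for the once-punctured $m$-gon;
\item infinite in all other cases.
\end{itemize}
\end{corollary}

We can now show that $\TM(\surf)$ cannot replace $G(\surf)$ in Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:nolift}
Let $\chr\k\ne2$. Let $\surf$ be a polygon with an odd number of vertices, or a surface of genus at least $3$ with one marked point and no punctures. Then no homomorphism $\ell\colon\TM(\surf)\to\Aut\C(\surf)$ that lifts $\iota$ satisfies $\ell(\varrho)=[1]$.
\end{corollary}
\begin{proof}
For the $m$-gon with $m$ odd, $\varrho$ has order $m$ and $[1]$ has order $2m$.

In the second case, fix $u$ and regard $\pi_u$ as a linear form on $\HH_3(\C(\surf))=\HH_3(\Gamma)$. It vanishes in all weights other than $f$, and the part of weight $f$ is $\k\sigma$. The functor $\tilde\iota(\varphi)$ permutes the weight spaces and fixes $\sigma$, so it preserves $\pi_u$.

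The functor $\ell(\varphi)\tilde\iota(\varphi)^{-1}$ fixes all $X_v$. By the lifting argument of Lemma~\ref{lem:diag}, used without weights, it comes from an endomorphism of $\Gamma$ that fixes the $e_v$. Such an endomorphism descends to $\k[t_u]$, and so multiplies $\pi_u$ by a scalar.

Thus $\TM(\surf)$ acts on the line $\k\pi_u$ through a character, and $\ell(\varrho)=[1]$ would give it the value $-1$ at $\varrho$. But here $\TM(\surf)$ is the mapping class group of a surface of genus at least $3$ with one boundary component, which is perfect \cite[Theorem~5.2]{FM}.
\end{proof}

\subsection{Center of the braid group}
Each simple $S_u$ is 3-spherical, and its twist \cite{ST} is the dg autoequivalence $\phi_u$ of $\per\Gamma$ defined by the triangle
\[\RHom(S_u,-)\otimes S_u\to\id\to\phi_u.\]
The twists generate the \emph{Seidel-Thomas braid group} $\Br\surf$. The first term of the triangle takes values in $\D(\surf)=\D_{fd}(\Gamma)$, so $\Br\surf$ acts trivially on $\C(\surf)$.

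\begin{lemma}\label{lem:free}
A dg autoequivalence $z$ of $\per\Gamma$ with $zS_u\cong S_u$ for all $u$ satisfies $zP_u\cong P_u$, and it is determined by the autoequivalence that it induces on $\C(\surf)$. In particular, an element of $\Br\surf$ that fixes all simples is trivial.
\end{lemma}
\begin{proof}
We have $\Hom^\bullet(zP_u,S_v)\cong\Hom^\bullet(P_u,S_v)$ for all $v$. So the minimal model of $zP_u$ is $P_u$. By (C1), the bimodule $\RHom_\Gamma(\Gamma,z\Gamma)$, which represents $z$, is quasi-isomorphic to $\tau_{\le0}\RHom_{\C(\surf)}(X,zX)$.
\end{proof}

Thus $\Br\surf$ embeds in the group of triangle autoequivalences of $\D(\surf)$, and it coincides with the group studied in \cite{BQ}. For unpunctured surfaces, compare the faithfulness theorem of \cite{BQZ}.

\begin{theorem}\label{thm:center}
If $\surf$ is neither a polygon nor a once-punctured polygon, then the center of $\Br\surf$ is trivial.
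\end{theorem}
\begin{proof}
Let $z$ be central and put $N=zS_u$. From $\phi_uS_u\cong S_u[-2]$ we get $\phi_uN\cong N[-2]$. For $v\ne u$, the defining triangle gives
\[\Hom^\bullet(P_v,N)\cong\Hom^\bullet(P_v,\phi_uN)\cong\Hom^\bullet(P_v,N)[-2].\]
This space is finite-dimensional, so it vanishes. Hence all cohomology modules of $N$ are sums of copies of $S_u$. As $N$ is spherical, it has no negative self-extensions, so its cohomology lies in a single degree. Therefore $N\cong S_u[n_u]$ for some $n_u$.

If $u$ and $v$ are adjacent in $Q$, then $\Hom^\bullet(S_u,S_v)$ is non-zero in exactly one degree, so $n_u=n_v$. As $Q$ is connected, all $n_u$ equal one integer $n$. Lemma~\ref{lem:free} gives $zP_u\cong P_u[n]$, and hence $X_u\cong X_u[n]$ for all $u$.

By Theorem~\ref{thm:BQ}, $\rho^n$ preserves $\T$ and so has finite order. But a power of $\rho$ is a product of positive powers of the boundary Dehn twists, which has infinite order under our assumption. So $n=0$, and $z=1$ by Lemma~\ref{lem:free}.
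\end{proof}

\subsection{Shifts and Seidel-Thomas braid group}
Shifts are central, so Theorem~\ref{thm:center} contains \cite[Theorem~4.4]{BQ}. The remaining surfaces are those of types A and D.

\begin{theorem}\label{thm:shift}
Let $\surf$ be an $m$-gon with $m\ge5$ or a once-punctured $m$-gon with $m\ge3$, and let $r$ be the order given in Corollary~\ref{cor:order}. Then $\Br\surf\cap\ZZ[1]$ is generated by $[r]$, both as dg functors and as triangle functors of $\D(\surf)$.
\end{theorem}
\begin{proof}
Let $r_0$ be the order of $\varrho$ on tagged arcs. It equals $m$ for the polygon and $\lcm(2,m)$ for the punctured polygon. If an element of $\Br\surf$ acts on the simples as $[n]$, then $X_u[n]\cong X_u$ for all $u$, so $r_0$ divides $n$. Conversely, if $r_0$ divides $n$, then a power $z$ of the fundamental element of the braid group acts on the simples as $[n]$; see \cite[\S4.3]{BQ}. By Lemma~\ref{lem:free}, $z$ is the only such element.

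For such $n$ we have $\rho^n=1$. By Theorem~\ref{thm:main}, the functor $z[-n]$ then induces $\tilde\iota(\omega^n)$ on $\C(\surf)$. By Lemma~\ref{lem:free}, it is the autoequivalence of $\per\Gamma$ given by the action \eqref{eq:h} of $\omega^n$. If $r$ divides $n$, then $\omega^n=1$ and $z=[n]$. Otherwise $\surf$ is unpunctured, $\chr\k\ne2$ and $n$ is odd. Then $\omega^n$ sends $t_u$ to $-t_u$, and so acts on $\Hom(S_u,S_u[3])$ by $-1$. It is therefore not isomorphic to the identity as a triangle functor.
\end{proof}

In particular, let $n$ be even and $\chr\k\ne2$. Then the full twist of type $A_n$ agrees with $[n+3]$ on the simples, as in \cite[Example~4.5]{BQ}, but as a triangle functor it is $\omega\circ[n+3]$.

\end{document}
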